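\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,esint}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\sH}{\mathscr H}
\newcommand{\sS}{\mathscr S}
\newcommand{\ve}{\varepsilon}
\newcommand{\D}{\nabla}
\newcommand{\La}{\Delta}
\newcommand{\Id}{\mathbf I}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Sec}{\operatorname{Sec}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title[A direct proof of the $W^{2,\ve}$-estimate on manifolds]{A direct proof of the $W^{2,\ve}$-estimate for uniformly elliptic operators on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Soojung Kim's $W^{2,\ve}$-estimate on Riemannian manifolds whose sectional curvature is bounded below. It consists of the area formula and one integration, and uses no barrier, covering, convex envelope or iteration. It also applies to supersolutions with right-hand side in $L^n$, and its exponent does not depend on the curvature.
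\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We consider fully nonlinear uniformly elliptic equations
\begin{equation}\label{eq-main}
F(D^2u,x)=f
\end{equation}
in a geodesic ball of a complete $n$-dimensional Riemannian manifold $M$. The Aleksandrov--Bakelman--Pucci (ABP) method was brought to this setting by Cabr\'e \cite{Ca}, who used squared distance functions as test functions and proved a Harnack inequality for linear equations in nonnegative curvature. Wang and Zhang \cite{WZ} extended the method to negative lower curvature bounds. Kim \cite{K} then proved a uniform $W^{2,\ve}$-estimate, for a small $\ve>0$, when the sectional curvature is bounded below. That proof iterates an ABP estimate over Christ's dyadic cubes. It needs a maximal function, and contact sets defined by sums of more and more barriers and squared distance functions.

In $\R^n$ the estimate is due to Lin \cite{L} for linear equations and to Caffarelli \cite{C,CC} for fully nonlinear ones. Li and Li \cite{LL} proved it up to the boundary of a ball, with $f\in L^n$. Mooney \cite{M} removed the barriers and the covering argument for viscosity supersolutions with $f=0$. He lifts paraboloids tangent to a lower envelope of $u$, shows that the new contact points fill a fixed fraction of the old noncontact set, and iterates. Nascimento and Teixeira \cite{NT} recently integrated a refinement of Mooney's inequality over all openings and found the optimal exponent in the plane. Both arguments rest on the convex analysis of the envelope.

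The proof given here does not compare contact sets of different openings, and so it needs no envelope. Let $\Theta\geq1$ be a pointwise bound for the negative part of $D^2u$, and take $f=0$ and $M=\R^n$ for the moment. The points where paraboloids of opening $1/t$ touch $u$ from below lie in $\{\Theta\leq 1/t\}$. The map $x\mapsto x+t\D u(x)$ sends them onto the whole ball except for a thin boundary layer. Its Jacobian at these points is usually just bounded by a constant. We use instead the bound $1+Lt\Theta$, with $L=L(n,\lambda,\Lambda)$. Because the leading term is exactly $1$, the area formula estimates the measure of the \emph{complement} of $\{\Theta\leq1/t\}$:
\[
|\{\Theta>h\}|\leq\frac Lh\int_{\{\Theta\leq h\}}\Theta+\text{error},\qquad h=1/t.
\]
Integrating against $h^{\ve-1}\,dh$ bounds $\int\Theta^\ve$. Curvature and a right-hand side in $L^n$ contribute only to the error term.

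Several ingredients come from earlier work. The closest computation that we know is the one for the Laplacian, where the Jacobian is at most $1$ and the integral above is absent. It is written out by Cassese \cite[Lemma 4.1]{Cas}, who describes the resulting bound as well known. The boundary layer of width $\sqrt t$ appears in \cite{M}, integration over the opening appears in \cite{NT}, and our final absorption is of the kind used in Gehring's lemma \cite{G}. The step that we add is the displayed inequality for general ellipticity constants, obtained directly from the area formula.

In the following statements $\cM^-$ is Pucci's minimal operator with ellipticity constants $0<\lambda\leq\Lambda$, the class $\cS^*$ is recalled in Definition \ref{def-class}, and $\fint$ denotes an average with respect to the Riemannian measure.

\begin{thm}[$W^{2,\ve}$-estimate]\label{thm-main}
Let $M$ be complete with $\Sec\geq-\kappa$, where $\kappa\geq0$. Let $x_0\in M$, $0<R\leq R_0$ and $f\in L^n(B_R(x_0))$. Suppose that $u$ is $C^2$ in a neighborhood of $\overline B_R(x_0)$ and that $\cM^-(D^2u)\leq f$ a.e.\ in $B_R(x_0)$. Then, for $0<\ve<(1+\Lambda/\lambda)^{-n}$,
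\begin{multline*}
\left(\fint_{B_R(x_0)}|u|^\ve+|R\D u|^\ve+|R^2D^2u|^\ve\right)^{\frac1\ve}\\
\leq C\left\{\|u\|_{L^\infty(B_R(x_0))}+\left(\fint_{B_R(x_0)}|R^2f|^n\right)^{\frac1n}\right\},
\end{multline*}
where $C$ depends only on $n,\lambda,\Lambda,\ve$ and $\sqrt\kappa R_0$.
\end{thm}

This contains the main theorem of \cite{K}, which reads as follows.

\begin{cor}[{\cite[Theorem 1.1]{K}}]\label{cor-main}
Let $M,\kappa,x_0,R,R_0$ be as above, and put $\eta:=1+\log_2\cosh(4\sqrt\kappa R_0)$. If $f\in L^{n\eta}(B_{2R}(x_0))$ and $u$ is a smooth function of class $\cS^*(\lambda,\Lambda,f)$ in $B_{2R}(x_0)$, then $u\in W^{2,\ve}(B_R(x_0))$ and
\begin{multline*}
\left(\fint_{B_R(x_0)}|u|^\ve+|R\D u|^\ve+|R^2D^2u|^\ve\right)^{\frac1\ve}\\
\leq C\left\{\|u\|_{L^\infty(B_{2R}(x_0))}+\left(\fint_{B_{2R}(x_0)}|R^2f|^{n\eta}\right)^{\frac1{n\eta}}\right\},
\end{multline*}
with constants $\ve,C>0$ depending only on $n,\lambda,\Lambda$ and $\sqrt\kappa R_0$.
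\end{cor}

For $\kappa=0$ the constants are the same for all radii. We have not optimized $\ve$; for large $\Lambda/\lambda$, better exponents are known in $\R^n$ \cite{M,NT}.

\section{Preliminaries}

From now on $(M,g)$ is a complete connected Riemannian manifold of dimension $n$ with $\Sec\geq-\kappa$, $\kappa\geq0$. We write $|E|$ for the Riemannian measure of a set $E$, and $d_y:=d(\cdot,y)$. The Hessian $D^2u(x)$ is viewed as a symmetric endomorphism of $T_xM$, with trace $\La u(x)$ and Hilbert--Schmidt norm $|D^2u(x)|$. For $\tau\geq0$ let
\[
\sH(\tau):=\tau\coth\tau,\qquad \sS(\tau):=\frac{\sinh\tau}{\tau},\qquad \sH(0)=\sS(0):=1 .
\]
Both functions are nondecreasing, and
\begin{equation}\label{eq-HS}
\sH(\tau)\leq1+\tau^2,\qquad \sS(\tau)\leq e^{\tau^2}.
\end{equation}

We use three textbook results: volume comparison and Hessian comparison (see \cite[Chapters 10 and 11]{Lee}, \cite[Chapter III]{Ch}), and the area formula.

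\begin{thm}[Bishop--Gromov]\label{thm-BG}
Let $V(r):=\int_0^r\{s\,\sS(\sqrt\kappa s)\}^{n-1}ds$. For each $x_0\in M$, the ratio $|B_r(x_0)|/V(r)$ is nonincreasing in $r>0$.
\end{thm}

We have $V(R)\geq R^n/n$, and $V'\leq R^{n-1}\sS^{n-1}(\sqrt\kappa R)$ on $[0,R]$. Hence
\begin{equation}\label{eq-layer}
|B_{(1-\delta)R}(x_0)|\geq\left\{1-n\,\sS^{n-1}(\sqrt\kappa R)\,\delta\right\}|B_R(x_0)|\qquad\text{for }0<\delta<1.
\end{equation}
The identity $\sinh2a=2\sinh a\cosh a$ gives the doubling property
\begin{equation}\label{eq-doubling}
|B_{2R}(x_0)|\leq2^n\cosh^{n-1}(\sqrt\kappa R)\,|B_R(x_0)|.
\end{equation}

For a $C^1$ map $\phi$ between $n$-dimensional Riemannian manifolds, put $\Jac\phi:=|\det d\phi|$. The area formula \cite[\S3.2]{F} implies that
\begin{equation}\label{eq-area}
|\phi(E)|\leq\int_E\Jac\phi\qquad\text{for every compact set }E\text{ in the domain of }\phi.
\end{equation}

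The next lemma collects the standard facts about a point $p$ that lies before the cut locus of $x$. Part (ii) is the Hessian comparison theorem, and part (iii) is Bishop's inequality, the infinitesimal form of Theorem \ref{thm-BG}.

\begin{lemma}\label{lem-comparison}
Let $\gamma:[0,t]\to M$ be a minimizing geodesic, possibly constant. Let $x=\gamma(0)$ and $p=\gamma(s)$ with $0<s<t$. Then $q:=d_p^2/2$ is smooth near $x$, and
\begin{enumerate}[(i)]
\item $\D q(x)=-s\dot\gamma(0)$, and $\exp_z(-\D q(z))=p$ for all $z$ near $x$;
\item $D^2q(x)\leq\sH(\sqrt\kappa\,d(x,p))\,\Id$;
\item $(\Jac\exp_x)(s\dot\gamma(0))\leq\sS^{n-1}(\sqrt\kappa\,d(x,p))$.
\end{enumerate}
\end{lemma}

Finally, for a symmetric endomorphism $S$ with eigenvalues $e_1,\dots,e_n$, Pucci's operators are
\[
\cM^-(S):=\lambda\sum_ie_i^+-\Lambda\sum_ie_i^-,\qquad \cM^+(S):=-\cM^-(-S),
\]
where $e^\pm:=\max\{\pm e,0\}$.

\begin{definition}\label{def-class}
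A $C^2$ function $u$ on an open set $\Omega\subset M$ is of class $\cS^*(\lambda,\Lambda,f)$ in $\Omega$ if $\cM^-(D^2u)\leq|f|$ and $\cM^+(D^2u)\geq-|f|$ a.e.\ in $\Omega$.
\end{definition}

If $F$ has ellipticity constants $\lambda,\Lambda$, then every $C^2$ solution of \eqref{eq-main} is of class $\cS^*(\lambda,\Lambda,f-F(0,\cdot))$.

\section{Uniform $W^{2,\ve}$-estimate for supersolutions}

\subsection{ABP type estimate}

For a $C^2$ function $u$ and $t>0$, define the $C^1$ map
\[
\phi_t(z):=\exp_z\left(t\D u(z)\right).
\]
The following description of $\phi_t$ at a contact point is known \cite{Ca,WZ}, and we include a proof. It follows Cabr\'e's computation, and avoids the cut locus by Calabi's device \cite{Cal} of moving the vertex along a geodesic.

\begin{lemma}\label{lem-contact}
Let $u$ be $C^2$ near $x$, and suppose that $u+\frac1{2t}d_y^2$ has a local minimum at $x$ for some $y\in M$ and $t>0$. Put $\tau:=\sqrt\kappa\,d(x,y)$. Then
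\[
\phi_t(x)=y,\qquad t|\D u(x)|=d(x,y),\qquad tD^2u(x)\geq-\sH(\tau)\,\Id,
\]
and
\[
\left(\Jac\phi_t(x)\right)^{\frac1n}\leq\sS(\tau)\left\{\sH(\tau)+\frac tn\La u(x)\right\}.
\]
\end{lemma}

\begin{proof}
Let $\gamma:[0,t]\to M$ be a minimizing geodesic from $x$ to $y$. Fix $0<s<t$, and let $p=\gamma(s)$ and $q=d_p^2/2$. By the triangle and Cauchy--Schwarz inequalities,
\[
\frac{d^2(z,y)}{t}\leq\frac{d^2(z,p)}{s}+\frac{d^2(p,y)}{t-s}\qquad\text{for all }z\in M,
\]
with equality at $z=x$. So $w:=su+q$ also has a local minimum at $x$, and $w$ is $C^2$ near $x$ by Lemma \ref{lem-comparison}. From $\D w(x)=0$ we get $\D u(x)=\dot\gamma(0)$, which gives the first two assertions. Moreover,
\begin{equation}\label{eq-w}
0\leq D^2w(x)\leq sD^2u(x)+\sH(\tau)\,\Id .
\end{equation}

Now write $\phi_s(z)=\exp_z(-\D q(z)+\D w(z))$. Since $\exp_z(-\D q(z))$ is constant near $x$ and $\D w(x)=0$, the chain rule gives
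\[
d\phi_s(x)=d(\exp_x)_{s\dot\gamma(0)}\circ D^2w(x).
\]
By Lemma \ref{lem-comparison}(iii), the arithmetic--geometric mean inequality and \eqref{eq-w},
\[
\left(\Jac\phi_s(x)\right)^{\frac1n}\leq\sS(\tau)\,\frac{\La w(x)}n\leq\sS(\tau)\left\{\sH(\tau)+\frac sn\La u(x)\right\}.
\]
Let $s\uparrow t$ here and in \eqref{eq-w}.
\end{proof}

We now turn to the key estimate. Let $B:=B_1(x_0)$, let $u$ be $C^2$ in a neighborhood of $\overline B$, and assume that
\begin{equation}\label{eq-normal}
\cM^-(D^2u)\leq|f|\ \text{ a.e.\ in }B,\qquad\|u\|_{L^\infty(B)}\leq\frac18,\qquad\fint_B|f|^n\leq1 .
\end{equation}
Below, $C$ denotes constants that depend only on $n,\lambda,\Lambda$ and $\kappa$. With $e_1\leq\dots\leq e_n$ the eigenvalues of $D^2u$, define
\[
\Theta:=\max\left\{1,\ |\D u|^2,\ -e_1-\kappa\right\}.
\]
This function is continuous, and hence bounded, on $\overline B$. We have $e_i^-\leq\Theta+\kappa$ for every $i$, so the differential inequality gives $\lambda\sum_ie_i^+\leq n\Lambda(\Theta+\kappa)+|f|$. Therefore, a.e.\ in $B$,
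\begin{equation}\label{eq-pucci}
\frac{\La u}n\leq\frac\Lambda\lambda\,\Theta+C(1+|f|),\qquad|\D u|+|D^2u|\leq C(\Theta+|f|).
\end{equation}

\begin{prop}\label{prop-key}
Assume \eqref{eq-normal}, and let $L:=(1+\Lambda/\lambda)^n-1$. Then for all $h>1$,
\begin{equation}\label{eq-key}
\left|B\cap\{\Theta>h\}\right|\leq\frac Lh\int_{B\cap\{\Theta\leq h\}}\Theta+\frac{C}{\sqrt h}\,|B| .
\end{equation}
\end{prop}

\begin{proof}
Let $t:=1/h$ and $E:=\overline B_{1-\sqrt t}(x_0)$. Consider the contact set
\[
\cG:=\left\{x\in\overline B:\ u+\tfrac1{2t}d_y^2\text{ attains its minimum over $\overline B$ at $x$, for some }y\in E\right\}.
\]
It is compact, being the projection of a closed subset of $\overline B\times E$.

(i) Let $x\in\cG$ correspond to $y\in E$. Comparing the values at $x$ and at $y$, we find
\[
d^2(x,y)\leq2t\,\{u(y)-u(x)\}<t .
\]
Thus $x\in B$, and Lemma \ref{lem-contact} applies with $\tau^2\leq\kappa t$. By \eqref{eq-HS},
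\[
\sH(\tau)\leq1+\kappa t,\qquad\sS(\tau)\leq1+Ct .
\]
So the lemma gives $\phi_t(x)=y$, $|\D u(x)|^2\leq h$ and $D^2u(x)\geq-(h+\kappa)\Id$. Since the minimum is attained for every $y\in E$, we have shown that
\begin{equation}\label{eq-inclusions}
E\subset\phi_t(\cG),\qquad\cG\subset B\cap\{\Theta\leq h\}.
\end{equation}

(ii) On $\cG$ we have $t\leq t\Theta\leq1$. Hence Lemma \ref{lem-contact} and \eqref{eq-pucci} give, a.e.\ on $\cG$,
\[
(\Jac\phi_t)^{\frac1n}\leq(1+Ct)\left\{1+\frac\Lambda\lambda t\Theta+Ct(1+|f|)\right\}\leq1+\frac\Lambda\lambda t\Theta+Ct(1+|f|).
\]
We raise this to the power $n$, using $(a+b)^n\leq a^n+nb(a+b)^{n-1}$ for $a,b\geq0$, and the convexity inequality $(1+\frac\Lambda\lambda\sigma)^n\leq1+L\sigma$ for $\sigma=t\Theta\in[0,1]$. The result is
\begin{equation}\label{eq-jac}
\Jac\phi_t\leq1+Lt\Theta+Ct(1+|f|)^n\qquad\text{a.e.\ on }\cG .
\end{equation}

(iii) Combining \eqref{eq-layer}, \eqref{eq-area}, \eqref{eq-inclusions}, \eqref{eq-jac} and $\fint_B|f|^n\leq1$, we obtain
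\[
(1-C\sqrt t)|B|\leq|E|\leq\int_{\cG}\Jac\phi_t\leq\left|B\cap\{\Theta\leq h\}\right|+Lt\int_{B\cap\{\Theta\leq h\}}\Theta+Ct|B| .
\]
Subtracting $|B\cap\{\Theta\leq h\}|$ from both sides proves \eqref{eq-key}.
\end{proof}

\subsection{Proof of the $W^{2,\ve}$-estimate}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Replace $g$ by $R^{-2}g$, $f$ by $R^2f$ and $\kappa$ by $\kappa R_0^2$. This preserves the hypotheses and both sides of the estimate, and reduces us to $R=1$. We may assume that $u\not\equiv0$ in $B$. After dividing $u$ and $f$ by $8\|u\|_{L^\infty(B)}+(\fint_B|f|^n)^{1/n}$, we have \eqref{eq-normal}, and it remains to bound the left-hand side by a constant.

Multiply \eqref{eq-key} by $\ve h^{\ve-1}/|B|$ and integrate over $1<h<\infty$. Note that $\ve<1/(L+1)\leq1/2$, and that
\[
\int_1^\Theta\ve h^{\ve-1}\,dh=\Theta^\ve-1,\qquad\Theta\int_\Theta^\infty\ve h^{\ve-2}\,dh=\frac\ve{1-\ve}\,\Theta^\ve .
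\]
So Tonelli's theorem gives
\[
\fint_B\Theta^\ve-1\leq\frac{L\ve}{1-\ve}\fint_B\Theta^\ve+\frac{C\ve}{\frac12-\ve}.
\]
The integral is finite because $\Theta$ is bounded, and $L\ve/(1-\ve)<1$ because $\ve<1/(L+1)$. Therefore $\fint_B\Theta^\ve\leq C_\ve$, where $C_\ve$ depends only on $n,\lambda,\Lambda,\kappa$ and $\ve$. By \eqref{eq-pucci} and H\"older's inequality,
\[
\fint_B|u|^\ve+|\D u|^\ve+|D^2u|^\ve\leq1+C\fint_B\left(\Theta^\ve+|f|^\ve\right)\leq1+C(C_\ve+1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
The function $u$ is smooth near $\overline B_R(x_0)$ and satisfies $\cM^-(D^2u)\leq|f|$ a.e. Since $\eta\geq1$, \eqref{eq-doubling} and H\"older's inequality give
\[
\left(\fint_{B_R(x_0)}|R^2f|^n\right)^{\frac1n}\leq2\cosh(\sqrt\kappa R_0)\left(\fint_{B_{2R}(x_0)}|R^2f|^{n\eta}\right)^{\frac1{n\eta}}.
\]
Now apply Theorem \ref{thm-main} with right-hand side $|f|$ and $\ve=\frac12(1+\Lambda/\lambda)^{-n}$.
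\end{proof}

\end{document}
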